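\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks[2]
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ocite}[1]{Ref.~\cite{#1}}
\newcommand{\dd}{{\rm d}}
\begin{document}
\title{Chaotic inflation, fermion thresholds and the tensor to scalar ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We ask whether Yukawa couplings alone can reconcile minimally coupled, renormalizable chaotic inflation with current data. For every even potential with $\dd^3V/\dd(\phi^2)^3\le0$ we prove, at leading order in slow roll, that $r<4/(N_0+1)$ implies $1-n_s+r/2\ge3.9/(N_0+1)$. Here $n_s$ is the spectral index, $r$ the tensor to scalar ratio and $N_0$ the number of e-folds. The constant is optimal to about 3\%. The bound covers the usual correction $-\kappa\phi^4\ln\phi$ with any inflaton mass, quartic coupling and number of fermions, and gives $n_s<0.954$ for $r<0.035$ and $N_0\le60$. Two fermions with masses $M\pm h\phi$ reverse the sign of the third derivative. We prove that both $\phi^2$ and $\phi^4$ inflation then reach every point with $0.96\le n_s\le0.985$, $0<r\le0.04$ and $N_0\le60$. For large $M$ the $\phi^2$ model is solved in closed form, and typically has $h\approx9\times10^{-3}(M/m_P)^{1/3}$ and a running near $-2\times10^{-3}$.
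\end{abstract}
\maketitle

The quadratic and quartic models of chaotic inflation \cite{Linde} predict a tensor to scalar ratio $r>0.1$ at tree level. The combined Planck, SPT, ACT and BICEP/Keck data give $r<0.034$ (95\% CL) and a spectral index $n_s=0.9682\pm0.0032$. With DESI data added, these become $r<0.035$ and $n_s=0.9728\pm0.0029$ \cite{Balkenhol}.

\c{S}eno\u{g}uz and Shafi \cite{SS} observed that a Yukawa coupling of the inflaton, such as may be needed for reheating, lowers $r$ through the Coleman-Weinberg \cite{CW} term $-\kappa\phi^4\ln\phi$ with $\kappa>0$. Both models then agreed with WMAP, with $r\gtrsim0.02$ for $\phi^2$ and $r\gtrsim0.04$ for $\phi^4$. (For later numerical studies of these potentials, see Refs.~\cite{Enqvist,Martin}.) However, $n_s$ falls together with $r$, and is already below $0.95$ at $r\approx0.04$. Subsequent work has therefore added other ingredients: a non-minimal coupling to gravity \cite{Bostan}, boson loops balanced against fermion loops \cite{Ballesteros,Bai}, a cubic term \cite{Drees}, or a non-renormalizable operator \cite{Dimopoulos,Ghoshal}. (For loop corrections to plateau models in view of the recent data, see \ocite{Wolf}.)

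In this letter we show that the failure is general when the bare fermion masses are neglected, and that keeping these masses is enough to cure it. We consider a canonical, minimally coupled inflaton with a symmetry $\phi\to-\phi$. The potential vanishes at the origin and increases up to $\phi_0$, the field value $N_0$ e-folds before inflation ends. Like \ocite{SS}, we assume that Planck suppressed operators are negligible. We use units $m_P=1$, where $m_P\approx2.4\times10^{18}$ GeV, and work at leading order in slow roll unless stated otherwise.

Our first result concerns $V$ as a function of $x=\phi^2$. Let subscripts $x$ denote derivatives, and suppose that $V_x$ is concave, that is,
\begin{equation}\label{concave}
V_{xxx}\le0\quad{\rm for}\quad0<\phi\le\phi_0\,.
\end{equation}
Then, whenever $r<4/(N_0+1)$,
\begin{equation}\label{bound}
1-n_s+\frac r2\ge\frac{3.9}{N_0+1}\,.
\end{equation}
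This replaces the individual curves of Refs.~\cite{SS,Enqvist} by a single inequality, valid for any number of fields and couplings satisfying \eq{concave}. (For a largely numerical study of the allowed region of a different class, that of even double-well potentials, see \ocite{Destri}.)

Our second result is a converse. Choose any $N_0$, $n_s$ and $0<r<4/(N_0+1)$ which violate \eq{bound} and have $r\le8(1-n_s)/3$, i.e.\ $V''(\phi_0)\le0$. These values are then realized, with the observed amplitude, by $\phi^2$ inflation coupled to two Majorana fermions of masses $M\pm h\phi$, with a suitable renormalized quartic coupling. They are also realized by the $\phi^4$ model of \ocite{SS} coupled to the same pair. In both cases $h\phi_0/M$ may be given any value between 0 and 1. To our knowledge, neither result has appeared before.

Let us first see which theories obey \eq{concave}. A field with $n_i$ degrees of freedom and squared mass $M_i^2(\phi)$ contributes $\pm n_iM_i^4\ln(M_i^2/\mu^2)/(64\pi^2)$ to $V$, with the lower sign for fermions \cite{CW}. If $M_i^2=m_i^2+g_i^2x$ with $m_i^2\ge0$, then
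\begin{equation}\label{third}
V_{xxx}=\frac1{32\pi^2}\sum_i\frac{\pm n_i\,g_i^6}{m_i^2+g_i^2x}\,.
\end{equation}
The inflaton mass, the quartic coupling and the renormalization scale $\mu$ have all dropped out. Thus \eq{concave} holds for any number of fermions of this type. It also holds with bosons of any mass, provided their $\sum n_ig_i^4$ does not exceed that of the fermions with $m_i=0$. A single Majorana fermion is always of this type, since the symmetry forbids a term linear in $\phi$ in its squared mass.

Two fermions behave differently, because the symmetry can exchange them. In two-component notation, take
\begin{equation}\label{lagrange}
\begin{split}
-{\cal L}\supset{}&\frac12m_B^2\phi^2+\frac{\lambda_B}{4!}\phi^4
+\frac12\sum_{i=1}^3\left(M_i\psi_i\psi_i+{\rm h.c.}\right),\\
&M_{1,2}=M\pm h\phi\,,\quad M_3=m_3+ih_3\phi\,,
\end{split}
\end{equation}
with all parameters real. This is invariant under CP combined with $\phi\to-\phi$ and $\psi_1\leftrightarrow\psi_2$, so no odd terms are generated. The singlets $\psi_{1,2}$ have no other interactions. The field $\psi_3$ is a light right handed neutrino which reheats the universe, and $m_3\ll h_3\phi$ during inflation. After the bare couplings $m_B^2$ and $\lambda_B$ are renormalized, the one loop potential is
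\begin{equation}\label{pot}
V=\frac12m^2\phi^2+\frac\lambda{4!}\phi^4-\kappa\phi^4\ln\phi
+\frac{M^4}{16\pi^2}F\!\left(\frac{h\phi}M\right),
\end{equation}
where $\kappa=h_3^4/(16\pi^2)$ and
\begin{equation}\label{F}
F(y)=7y^2+\frac{25}6y^4-\sum_\pm(1\pm y)^4\ln|1\pm y|\,.
\end{equation}
The polynomial is chosen so that $F$ and its first four derivatives vanish at $y=0$. Since $\dd^4F/\dd y^4=-24\ln|1-y^2|$, for $|y|<1$ we have
\begin{equation}\label{series}
F(y)=\sum_{n\ge3}\frac{48\,(2n-5)!}{(2n)!}\,y^{2n}=\frac{y^6}{15}+\frac{y^8}{140}+\ldots
\end{equation}
Every coefficient is positive, although only fermions run in the loop. The reason is that the product $M_1M_2$ decreases as $\phi$ grows, so the effective quartic coupling runs in the direction opposite to the usual one. The familiar negative logarithm appears only for $h\phi\gg M$, the regime assumed in Refs.~\cite{SS,Enqvist}. We refer to \eq{pot} with negligible $\kappa$ as the $\phi^2$ model, and with negligible $m$ as the $\phi^4$ model.

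We have omitted the inflaton loop, of order $V''^2/(64\pi^2)$, and the wave function and two loop corrections, of relative order $h^2/(16\pi^2)$. The flat space formula applies when the fermion masses are well above the Hubble rate $H\sim10^{-5}$, so in practice $h\phi_0/M$ should not be very close to 1.

The observables follow from the slow-roll parameters $\epsilon=V'^2/(2V^2)$, $\eta=V''/V$ and $\xi^2=V'V'''/V^2$ at $\phi_0$, where primes are derivatives with respect to $\phi$:
\begin{align}
n_s&=1-6\epsilon+2\eta\,,\qquad r=16\epsilon\,,\\
\alpha&\equiv\dd n_s/\dd\ln k=16\epsilon\eta-24\epsilon^2-2\xi^2\,.
\end{align}
The amplitude $A_s=2.1\times10^{-9}$ at $k_0=0.05$ Mpc$^{-1}$ \cite{Planck} fixes
\begin{equation}\label{amp}
V_0\equiv V(\phi_0)=\tfrac32\pi^2A_s\,r\,.
\end{equation}
It is convenient to define $P(x)=xV_x/V$, and to write $p$ and $q$ for the values of $P$ and $x^2V_{xx}/V$ at $x_0=\phi_0^2$. Then
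\begin{equation}\label{pq}
\epsilon=\frac{2P^2}x\,,\quad\eta(\phi_0)=\frac{2p+4q}{x_0}\,,\quad
N_0=\int_{x_e}^{x_0}\frac{\dd x}{4P}\,,
\end{equation}
where $\epsilon=1$ at $x_e$. For a standard thermal history, $N_0\le60$ at this scale \cite{Liddle}.

We begin with the derivation of \eq{bound}. Let $s=x/x_0$ and $U(s)=V/V_0$, so that
\begin{equation}\label{data}
U(0)=0\,,\ \ U(1)=1\,,\ \ U_s(1)=p\,,\ \ U_{ss}(1)=q\,.
\end{equation}
As $U_s$ is positive and concave, $U_s/s$ is non-increasing. Hence $U\ge sU_s/2$, which means $P\le2$. By \eq{pq}, $x_e\le8$ and $N_0+1\ge x_0/8$, so that $r\ge4p^2/(N_0+1)$. The assumption $r<4/(N_0+1)$ therefore gives $p<1$.

Concavity also places $U_s$ below its tangent at $s=1$:
\begin{equation}\label{tangent}
U_s\le\ell(s)\equiv S+qs\,,\qquad S\equiv p-q\,.
\end{equation}
Integrating from 0 to 1 gives $1\le p-q/2$. It follows that $q<0$ and $S\ge2-p$, so we can define $b\in[0,1)$ by
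\begin{equation}\label{b}
S(1-b)=2-p\,.
\end{equation}
Integrating \eq{tangent} from $s$ to 1 instead gives
\begin{equation}
2U(s)\ge s\ell(s)+S(s-b)\,.
\end{equation}
We use this and \eq{tangent} for $s\ge b$, and $P\le2$ for $s<b$, to obtain
\begin{equation}\label{f}
\frac1P\ge f(s)\equiv\frac12+\frac{S\max(s-b,0)}{2s\,\ell(s)}\,.
\end{equation}
Because $q<0$, the function $f$ is non-decreasing. The range below $s_e=x_e/x_0$ therefore contributes at most $x_e/[4P(x_e)]=P(x_e)/2\le1$ to $(x_0/4)\int_0^1f\,\dd s$. We conclude that
\begin{equation}\label{sharp}
N_0+1\ge\frac{x_0E}8\,,\qquad E\equiv1+\int_b^1\frac{S(s-b)}{s\,\ell(s)}\,\dd s\,.
\end{equation}
Multiplying by $1-n_s+r/2=(28p^2-4p-8q)/x_0$ eliminates $x_0$:
\begin{equation}\label{product}
(N_0+1)\left(1-n_s+\frac r2\right)\ge\frac E2\left(7p^2-p-2q\right).
\end{equation}
We show in the Appendix that the right hand side always exceeds $3.9$ (in particular, the multiplier is positive). This proves \eq{bound}.

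Little is lost in this argument. \eq{sharp} is an equality if $U_s$ rises linearly from zero until $s=b$ and equals $\ell$ thereafter, provided $bx_0\ge8$. For $p=10/17$ and $q=-20/17$ one has $b=1/5$ and $E=1+0.2\ln0.2+1.3\ln2.6$, and both sides of \eq{product} equal $4.02$. No constant larger than this can hold under \eq{concave}.

For $N_0\le60$, \eq{bound} gives
\begin{equation}
\begin{split}
r<0.035\ &\Rightarrow\ n_s<0.9536\,,\\
n_s\ge0.96\ &\Rightarrow\ r>0.047\,.
\end{split}
\end{equation}
The limit on $n_s$ lies $4.6\sigma$ below the CMB value quoted above, and $6.6\sigma$ below the value including DESI. Within $\Lambda$CDM, the data thus require $V_{xxx}>0$ somewhere between the origin and $\phi_0$.

We now turn to the converse. Fix the target values of $N_0$, $n_s$ and $r$, and hence of $\epsilon_0=\epsilon(\phi_0)$ and $\eta_0=\eta(\phi_0)\le0$. Fix also $y_0=h\phi_0/M\in(0,1)$. We regard $\phi_0$ as a free parameter, in terms of which
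\begin{equation}\label{pqphi}
p=\phi_0\sqrt{\epsilon_0/2}\,,\qquad q=\eta_0\phi_0^2/4-p/2\,.
\end{equation}
Label the $\phi^2$ model by $j=1$ and the $\phi^4$ model by $j=2$. With $e_1=s$ and $e_2=-s^2\ln s$, \eq{pot} becomes
\begin{equation}
U=c_1e_j(s)+c_2s^2+c_3\frac{F(y_0\sqrt s)}{F(y_0)}\,.
\end{equation}
By \eq{series}, the last fraction is an average $\langle s^n\rangle$ over $n\ge3$, with positive weights that depend only on $y_0$. The conditions of \eq{data} have the unique solution
\begin{align}
c_3&=\frac{2j-(j+3/2)p+\eta_0\phi_0^2/4}{\langle(n-2)(n-j)\rangle}\,,\label{c3}\\
c_1&=2-p+c_3\langle n-2\rangle\,,\label{c1}
\end{align}
with $c_2$ fixed by $U(1)=1$. The numerator of \eq{c3} decreases from $2j$ at $\phi_0=0$ to zero at some $\phi_0=\bar\phi$. For $0<\phi_0\le\bar\phi$ we then have $c_3\ge0$, $p<2$ and $c_1>0$, which are the signs that \eq{pot} requires.

Each member of this family has the desired $n_s$ and $r$, and it remains to match its number of e-folds ${\cal N}(\phi_0)$ to $N_0$. We show in the Appendix that $V'>0$ and $\epsilon'<0$ for $0<\phi\le\phi_0$. The end of inflation is therefore the unique, simple root of $\epsilon=1$, and ${\cal N}$ is continuous. Also, by Lyth's argument \cite{Lyth},
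\begin{equation}\label{lyth}
{\cal N}(\phi_0)=\int_{\phi_e}^{\phi_0}\frac{\dd\phi}{\sqrt{2\epsilon}}\le\frac{\phi_0}{\sqrt{2\epsilon_0}}\,,
\end{equation}
so ${\cal N}\to0$ as $\phi_0\to0$. At the other endpoint $c_3=0$, and the potential obeys \eq{concave}. If ${\cal N}(\bar\phi)\le N_0$, this potential would violate \eq{bound}, because the target values do. Hence ${\cal N}(\bar\phi)>N_0$, and ${\cal N}=N_0$ for some $\phi_0<\bar\phi$. This proves the second result. Its hypotheses hold throughout the region
\begin{equation}\label{box}
0.96\le n_s\le0.985\,,\quad0<r\le0.04\,,\quad N_0\le60\,,
\end{equation}
which contains the 95\% ranges of both data combinations.

The couplings of the solution are
\begin{equation}
M^4=\frac{16\pi^2c_3V_0}{F(y_0)}\,,\qquad h=\frac{y_0M}{\phi_0}\,,
\end{equation}
together with $m^2=2c_1V_0/\phi_0^2$ or $\kappa=2c_1V_0/\phi_0^4$, while $c_2$ determines $\lambda$. Eqs.~(\ref{c3})--(\ref{lyth}) give $c_3\le4$, $c_1\le6$ and $\phi_0\ge N_0\sqrt{r/8}$. For example, take $y_0=1/2$, $N_0\ge50$ and $10^{-3}\le r\le0.04$. Using \eq{amp} and $F\ge y^6/15$, we find $M<0.17$ and $h,h_3<0.06$. Both models are then weakly coupled, with sub-Planckian masses.

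\begin{table*}[t]
\centering
\caption{Examples for the $\phi^2$ model with $h\phi_0\ll M$, obtained by substitution in Eqs.~(\ref{closed1})--(\ref{closed2}) (in units $m_P=1$). The column $n_s^{\rm NLO}$ includes the correction in \eq{nlo}.}\label{table}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{cccccccccccc}
\hline\hline
$\beta$&$\sigma_0$&$X$&$m\ (10^{-6})$&$\lambda\ (10^{-12})$&$h/M^{1/3}\ (10^{-3})$&$\phi_0$&$N_0$&$n_s$&$n_s^{\rm NLO}$&$r$&$\alpha\ (10^{-3})$\\
\hline
0.40&0.83&151&5.5&$-2.0$&8.7&11.2&54.1&0.9677&0.9693&0.029&$-1.6$\\
0.40&0.87&139&5.6&$-2.3$&9.0&11.0&54.0&0.9726&0.9746&0.028&$-1.9$\\
0.25&0.90&100&4.1&$-1.9$&9.3&9.5&53.6&0.9667&0.9692&0.010&$-2.2$\\
0.25&0.92&95&4.1&$-2.0$&9.4&9.3&53.8&0.9721&0.9748&0.0096&$-2.5$\\
0.10&0.97&42&1.8&$-0.92$&9.5&6.4&53.0&0.9704&0.9738&0.00075&$-3.0$\\
\hline\hline
\end{tabular}
\end{table*}

For $y_0\ll1$ the heavy pair contributes $c\phi^6$, with
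\begin{equation}\label{c}
c=\frac{h^6}{240\pi^2M^2}\,,
\end{equation}
up to a relative correction $3y^2/28$. The two potentials then reduce to known inflection point shapes, which were obtained in Refs.~\cite{Dimopoulos,Ghoshal} by adding a non-renormalizable operator. Here its sign and size are calculated. In the $\phi^2$ model, set $\lambda=-72cX$, $m^2=6cX^2(1+\beta^2)$ and $\sigma=\phi^2/X$. Then $V=3cX^3\sigma B$ and $V_x=3cX^2D$, where
\begin{equation}\label{closed1}
B=1+\beta^2-\sigma+\frac{\sigma^2}3\,,\qquad D=(1-\sigma)^2+\beta^2\,.
\end{equation}
The slow-roll quantities are elementary:
\begin{align}
\epsilon&=\frac{2D^2}{X\sigma B^2}\,,\qquad
\eta=\frac{2D-8\sigma(1-\sigma)}{X\sigma B}\,,\\
\xi^2&=\frac{16D(5\sigma-3)}{X^2\sigma B^2}\,,\\
N_0&=\frac X{12}\left[\sigma-\frac{\ln D}2-\frac{1+2\beta^2}\beta\arctan\frac{1-\sigma}\beta\right]_{\sigma_e}^{\sigma_0}.\label{closed2}
\end{align}
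Table \ref{table} lists five examples, normalized with \eq{amp}. Their values of $N_0$ agree to within half an e-fold with the reheating estimate of \ocite{SS} for $\kappa=10^{-17}$, a value too small to affect inflation. At our pivot scale that estimate reads $N_0\approx61.8+\frac12\ln V_0-\frac13\ln V(\phi_e)+\frac1{12}\ln(\kappa m^2)$.

Note that $h/M^{1/3}$ changes by less than 10\% across the table, while $r$ changes by a factor of about 40. The limit of small $r$ explains this. For $\beta\to0$ with $1-\sigma_0=\beta\cot\theta$, \eq{closed2} gives $N_0=X\theta/(12\beta)$, and we recover the standard inflection point relations \cite{Bueno}
\begin{equation}
1-n_s=\frac{4\theta\cot\theta}{N_0}\,,\qquad\alpha=-\frac{4\theta^2}{N_0^2\sin^2\theta}\,.
\end{equation}
In the same limit $V_0=cX^3$ and $\epsilon=18\beta^4/(X\sin^4\theta)$. Eqs.~(\ref{amp}) and (\ref{c}) then tie the Yukawa coupling to the running:
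\begin{equation}\label{relation}
\frac{h^6}{M^2}=\frac{5\pi^4}{16}A_s\alpha^2\,.
\end{equation}
For $0.962\le n_s\le0.979$ and $50\le N_0\le60$, this limit gives
\begin{equation}
\begin{split}
1.7\times10^{-3}&\lesssim-\alpha\lesssim3.2\times10^{-3}\,,\\
7.5\times10^{-3}&\lesssim h/M^{1/3}\lesssim9.3\times10^{-3}\,.
\end{split}
\end{equation}
These values of $\alpha$ lie $1.5\sigma$ to $1.8\sigma$ below the measured $0.0062\pm0.0052$ \cite{ACT}. (See also \ocite{Cheslog}.)

The heavy pair also eases the problem of initial conditions. In \ocite{SS} the field must start below a maximum of $V$ which, when the loop term is important, is not far above $V_0$. For the solutions in Table \ref{table}, $D>0$ and there is no such maximum. The potential keeps rising until $F$ turns over at $y\approx4.8$. Since $F(5)\approx102$, the barrier is higher than $0.6M^4$. For $M$ approaching $m_P$ the instability is therefore postponed to nearly Planckian density, where chaotic inflation is expected to begin.

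The price is a tuning of parameters. The combination $\beta^2$ must be small, about $0.16$ for $r\approx0.03$ and $0.06$ for $r\approx0.01$. In addition, $m^2$ and $|\lambda|$ are smaller than the typical loop contributions $h^2M^2/(4\pi^2)$ and $3h^4/(2\pi^2)$ by factors of roughly $0.1y_0^4$ and $0.2y_0^2$. This cancellation is mild if $M$ is comparable to $h\phi_0$, but severe if $M\sim m_P$.

In summary, the viability of radiatively corrected chaotic inflation depends on the sign of $\dd^3V/\dd(\phi^2)^3$. Fermions with negligible bare masses make it negative, and \eq{bound} then excludes the model whatever their number and couplings. Two Majorana fermions with masses $M\pm h\phi$ are the smallest fermion sector that makes it positive. With them, both $\phi^2$ and $\phi^4$ inflation cover the observed range of $n_s$ and $r$, and the lower limits on $r$ found in \ocite{SS} no longer apply. For the $\phi^2$ model with a heavy pair, the decisive test is a measurement of $\alpha$ at the level of $10^{-3}$.

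We close by noting that larger fermion sectors can produce other shapes, through a discrete cancellation of the kind used by Hook \cite{Hook}. Take an even number $K\ge6$ of fermions with masses $M(1+z_l)$, where $z_l=ye^{i(\vartheta+2\pi l/K)}$ and $y=h\phi/M$. Each contributes $-M^4/(16\pi^2)$ times ${\rm Re}[(1+\bar z_l)^2(1+z_l)^2\ln(1+z_l)]$. A monomial $z^a\bar z^{a'}$, which has $a'\le2$, survives the sum over $l$ only if $K$ divides $a-a'$. Apart from renormalizable terms, this leaves
\begin{equation}
\frac{M^4\cos K\vartheta}{8\pi^2(K-1)(K-2)}\,y^K+O(M^4y^{K+2})\,,
\end{equation}
which can have either sign. Yukawa loops can thus approximate any even polynomial, to an accuracy limited by the requirements $h\ll1$ and $M<m_P$. A negative running is therefore a property of the minimal model rather than of fermion loops in general.

\section*{Appendix}

We first bound the right hand side of \eq{product}. Let $u=1-b\in(0,1]$ and $w=(2-u)/u$. Since $s\ell=ps^2+Ss(1-s)$,
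\begin{equation}
\begin{split}
\int_b^1(s-b)\,s\ell\,\dd s
&=\frac{u^2}{12}\left[p(6-4u+u^2)+Su(2-u)\right]\\
&\le\frac{u^2}6(2-u)(1+p)\,,
\end{split}
\end{equation}
where we used $u^2\le u$ and $Su=2-p$. As $\int_b^1(s-b)\dd s=u^2/2$, the Cauchy-Schwarz inequality gives
\begin{equation}
E\ge1+\frac{3(2-p)}{2(1+p)\,w}\,.
\end{equation}
Next, $q=p-S$ and $2S=(2-p)(w+1)$, so
\begin{equation}
7p^2-p-2q=(7p^2-4p+2)+(2-p)w\,,
\end{equation}
in which both terms are positive. A second use of Cauchy-Schwarz eliminates $w$, and shows that the right hand side of \eq{product} is at least $g(p)^2/2$, where
\begin{equation}
g(p)=\sqrt{7p^2-4p+2}+\sqrt{\frac32}\,\frac{2-p}{\sqrt{1+p}}\,.
\end{equation}
The first term is the square root of a positive definite quadratic, and the second is proportional to $3(1+p)^{-1/2}-(1+p)^{1/2}$. Both are convex, so $g$ lies above its tangent at $p=4/7$. At that point
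\begin{equation}
\begin{split}
g&=\sqrt2+\tfrac{10}7\sqrt{21/22}=2.8099\ldots\,,\\
\dd g/\dd p&=\sqrt2-\tfrac{16}{11}\sqrt{21/22}=-0.0068\ldots
\end{split}
\end{equation}
Hence $g>2.8$ for $0<p<1$, and $g^2/2>3.92$.

We next show that $V'>0$ and $\epsilon'<0$ for the family defined by Eqs.~(\ref{pqphi})--(\ref{c1}). The function $Z=V''/\phi^2$ is the sum of $m^2/x$ or $-6\kappa\ln x$, a constant, and a power series in $x$ with non-negative coefficients. It is therefore convex in $x$, and tends to $+\infty$ as $x\to0$. Since $Z(\phi_0)\le0$, it is positive and strictly decreasing up to some $\phi_1\le\phi_0$, and non-positive from $\phi_1$ to $\phi_0$. So $V'$ first rises from zero and then falls to $V'(\phi_0)>0$, and is positive throughout.

The sign of $\epsilon'$ is then that of $VV''-V'^2$, which is clearly negative for $\phi\ge\phi_1$. For $\phi<\phi_1$ define
\begin{equation}
A=\int_0^\phi\left[Z(\chi)-Z(\phi)\right]\chi^2\,\dd\chi>0\,.
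\end{equation}
Integrating $V''$ once and twice gives $V'=Z\phi^3/3+A$ and $V<Z\phi^4/12+\phi A$, with $Z=Z(\phi)$. Therefore
\begin{equation}
V'^2-VV''>\left(Z\phi^3/6-A\right)^2\ge0\,,
\end{equation}
as required.

The next to leading order correction to $n_s$ used in Table \ref{table} is \cite{Stewart}
\begin{equation}\label{nlo}
\begin{split}
\delta n_s=2\Big[&-\left(\tfrac53+12C\right)\epsilon^2+(8C-1)\epsilon\eta\\
&+\tfrac13\eta^2-\left(C-\tfrac13\right)\xi^2\Big]\,,
\end{split}
\end{equation}
with $C\approx-0.7296$. Under \eq{concave} with $q<0$ one has $\xi^2<0$, so the last term lowers $n_s$. Near the boundary set by \eq{bound} at $r\approx0.035$, the other terms raise $n_s$ by less than $10^{-3}$, which is small compared with the gap to the data.

\end{document}
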